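\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\bS}{\mathbb S}
\newcommand{\bE}{\mathbb E}

\begin{document}
\title[Sharp vanishing viscosity limit with vacuum]{Vanishing Viscosity Limit for Compressible Flow with Vacuum: Sharp Range of Exponents and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional isentropic Navier-Stokes equations with pressure $A\rho^\gamma$ and viscosities proportional to $\epsilon\rho^\delta$, where $\gamma,\delta>1$. We determine the exponents for which every regular solution of the Euler equations with vacuum is the limit of viscous solutions with the same initial data. This holds in $H^3$ if and only if $\delta\ge\gamma$, and in $W^{1,\infty}$ if and only if $3\delta\ge 2\gamma+1$. For all $\gamma,\delta>1$, the limit holds in $W^{1,\infty}$ when $\rho_0^{(\delta-1)/2}$ is Lipschitz, and no weaker modulus of continuity suffices if $3\delta<2\gamma+1$. The convergence takes place on every compact interval of existence of the Euler solution, with the optimal rates $\epsilon$, $\epsilon^{3/4}$ and $\epsilon^{1/4}$ in $L^2$, $L^\infty$ and $W^{1,\infty}$. Geng, Li and Zhu assumed $\rho_0^{(\delta-1)/2}\in H^3$ and obtained convergence for a short time in $H^s$, $s<3$. Under that assumption we reach $s=3$.
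\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the inviscid limit of large compressible flows with vacuum. The viscous flow obeys the isentropic Navier-Stokes equations in $\R^3$,
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[2pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla (A\rho^\gamma)=\epsilon\dv\big(\rho^\delta\,\bS(u)\big),\\[2pt]
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
where $\rho\geq 0$ is the density, $u$ is the velocity, $\epsilon\in(0,1]$, and
$$\bS(u)=\alpha\big(\nabla u+(\nabla u)^\top\big)+\beta\dv u\,\mathbb I_3 .$$
We always assume
\begin{equation}\label{par}
A>0,\qquad \gamma>1,\qquad \delta>1,\qquad \alpha>0,\qquad 2\alpha+3\beta\ge0 .
\end{equation}
For $\epsilon=0$, \eqref{NS} is the Cauchy problem for the compressible Euler equations. The data satisfy
\begin{equation}\label{data}
\rho_0\ge0,\qquad \big(\rho_0^{\frac{\gamma-1}2},u_0\big)\in H^3 ,
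\end{equation}
so there is vacuum at infinity, and possibly elsewhere.

We write $|f|_p=\|f\|_{L^p}$, $\|f\|_s=\|f\|_{H^s}$, $\int f=\int f\,dx$, $B_r=B(0,r)$, $(\nabla u)_{ij}=\partial_ju_i$, and
$$[f]=|\nabla f|_\infty+|\nabla^2f|_3 .$$
The symbol $f*g$ stands for a bilinear expression in $f$ and $g$ with constant coefficients. The relation $f\approx g$ means $C^{-1}g\le f\le Cg$.

\subsection{Regular solutions with vacuum}

Makino-Ukai-Kawashima \cite{MUK} symmetrized the Euler equations by taking the sound speed as an unknown. This gives a unique local regular solution for all data \eqref{data}. For constant viscosities, local strong solutions with vacuum are due to Cho-Choe-Kim \cite{CCK}. For $\delta>1$, both the time derivative and the viscous term degenerate at the vacuum. In this case Li-Pan-Zhu \cite{LPZ} constructed local regular solutions for $\delta\le\min\{3,\frac{\gamma+1}2\}$. Xin-Zhu \cite{XZ} obtained global ones for small density and expanding velocity, and Li-Yu \cite{LY} allowed two different viscosity exponents. The papers \cite{XZ,LY} require $\rho_0^{(\delta-1)/2}\in H^3$.

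\subsection{The limit from viscous to inviscid flow}

For weak solutions we refer to Chen-Perepelitsa \cite{CP} and Bisconti-Caggio \cite{BC}. For regular solutions with vacuum, the closest earlier result is the following one of Geng-Li-Zhu.

\begin{theorem}[\cite{GLZ}]\label{thGLZ}
Let $\min\{\gamma,\delta\}\le3$. Assume \eqref{data} and $\rho_0^{(\delta-1)/2}\in H^3$. Then, on an interval $[0,T_*]$ independent of $\epsilon$, problem \eqref{NS} has a solution with $(\rho^{(\gamma-1)/2},u)$ bounded in $H^3$ uniformly in $\epsilon$. As $\epsilon\to0$, this pair converges to that of the Euler solution in $H^s$ for each $s<3$, with error $O(\epsilon)$ in $H^1$ and $O(\epsilon^{1/2})$ in $H^2$.
\end{theorem}

A global version for small density and expanding velocity, with the same hypothesis on $\rho_0^{(\delta-1)/2}$, is given in \cite{GLZ2}. Positive densities with far field vacuum are treated by Ding-Zhu \cite{DZ} and Bresch-Zhang-Zhu \cite{BZZ} for $\delta=1$, and by Chen-Chen-Zhu \cite{CCZ} for $0<\delta<1$.

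The hypothesis on $\rho_0^{(\delta-1)/2}$ plays no role for the Euler equations. It is therefore natural to ask whether \emph{every} regular Euler solution is an inviscid limit, for as long as it exists and in the space $H^3$ to which it belongs. We answer this question for all parameters \eqref{par}.

\subsection{Symmetric form and statement of the results}

Put
$$k=\frac{\gamma-1}2,\quad c_*=\frac{\sqrt{A\gamma}}k,\quad \theta=\frac{\delta-1}{\gamma-1},\qquad
\phi=c_*\rho^k,\quad \varphi=\rho^{\frac{\delta-1}2}=(\phi/c_*)^\theta,\quad a=\varphi^2 .$$
Where $\rho>0$, system \eqref{NS} is equivalent to the following system for $W=(\phi,u)$:
\begin{equation}\label{sym}
W_t+\cA(W)\nabla W=\big(0,\epsilon\cV(a,u)\big).
\end{equation}
Here
\begin{gather*}
\cA(W)\nabla=u\cdot\nabla+k\phi\,\mathcal K,\qquad \mathcal K(d,v)=(\dv v,\nabla d),\\
\cV(a,u)=a\cL u+\frac{\delta}{\delta-1}\bS(u)\nabla a,\qquad \cL u=\alpha\Delta u+(\alpha+\beta)\nabla\dv u .
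\end{gather*}
The coefficient matrices of $\cA(W)\nabla$ are symmetric and linear in $W$. With $\bE(u)=\alpha\nabla u+(\alpha+\beta)\dv u\,\mathbb I_3$ we also have
\begin{equation}\label{divform}
\cV(a,u)=\dv\big(a\,\bE(u)\big)+\nabla a*\nabla u,\qquad \bE(u):\nabla u\ge\alpha|\nabla u|^2 .
\end{equation}

Quantities of the Euler flow carry a bar. As in \cite{MUK}, a \emph{regular Euler solution} on $[0,T]$ is a pair $(\bar\rho,\bar u)$ such that $\bar\rho\geq0$ and $\bar W\in C([0,T];H^3)$ solves \eqref{sym} with $\epsilon=0$ on all of $[0,T]\times\R^3$. For the viscous flow we use the following class, which contains the solutions of Theorem \ref{thGLZ}.

\begin{definition}\label{def}
A pair $(\rho,u)$ is a \emph{Lipschitz solution} of \eqref{NS} on $[0,T]$ if
\begin{itemize}
\item[(A)] $\rho\ge0$, $W$ is bounded and continuous on $[0,T]\times\R^3$, and $\nabla W$ is bounded;
\item[(B)] it takes the initial data and solves \eqref{NS} in the sense of distributions;
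\item[(C)] $u$ is constant along every particle path that lies in $\{\rho=0\}$.
\end{itemize}
\end{definition}

Condition (C) is the usual law $u_t+u\cdot\nabla u=0$ in the vacuum \cite{MUK,GLZ}.

\begin{theorem}[\textbf{Uniform Regularity}]\label{thU}
Let $(\bar\rho,\bar u)$ be a regular Euler solution on $[0,T]$, $T<\infty$, with data $(\rho_0,u_0)$. Assume that
\begin{equation}\label{H}
\rho_0^{\frac{\delta-1}2}\ \text{is Lipschitz on }\R^3 .
\end{equation}
This is automatically true if $3\delta\ge2\gamma+1$. Then there are $\epsilon_0,C>0$ such that, for $0<\epsilon\le\epsilon_0$, problem \eqref{NS} has a unique Lipschitz solution $(\rho^\epsilon,u^\epsilon)$ on $[0,T]$, and $\|W^\epsilon(t)\|_{W^{1,\infty}}\le C$. If
\begin{equation}\label{H3}
\delta\ge\gamma\qquad\text{or}\qquad \rho_0^{\frac{\delta-1}2}\in H^3,
\end{equation}
then \eqref{H} holds, $W^\epsilon\in C([0,T];H^3)$, and
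\begin{equation}\label{unif}
\sup_{0\le t\le T}\|W^\epsilon(t)\|_3^2+\epsilon\int_0^T|\varphi^\epsilon\nabla^4u^\epsilon|_2^2\,dt\le C .
\end{equation}
\end{theorem}

\begin{theorem}[\textbf{Inviscid Limit}]\label{thL}
Under assumption \eqref{H}, the solutions of Theorem \ref{thU} satisfy, for $0\le t\le T$,
\begin{equation}\label{rate1}
|W^\epsilon-\bar W|_2\le C\epsilon,\qquad |W^\epsilon-\bar W|_\infty\le C\epsilon^{\frac34},\qquad |\nabla(W^\epsilon-\bar W)|_\infty\le C\epsilon^{\frac14}.
\end{equation}
Under assumption \eqref{H3}, $W^\epsilon\to\bar W$ in $C([0,T];H^3)$, and
\begin{equation}\label{rate2}
\sup_{0\le t\le T}\|W^\epsilon-\bar W\|_1\le C\epsilon,\qquad
\sup_{0\le t\le T}\|W^\epsilon-\bar W\|_s=o\big(\epsilon^{\frac{3-s}2}\big)\quad(1<s\le3).
\end{equation}
\end{theorem}

\begin{theorem}[\textbf{Sharpness}]\label{thS}\
\begin{itemize}
\item[(i)] Let $3\delta<2\gamma+1$, and let $\varpi$ be nondecreasing with $\varpi(s)/s\to\infty$ as $s\to0^+$. There are data \eqref{data} with $|\varphi_0(x)-\varphi_0(x')|\le C\varpi(|x-x'|)$ for which \eqref{NS} has no Lipschitz solution, for any $\epsilon>0$ and $T>0$.
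\item[(ii)] Let $\delta<\gamma$. There are data \eqref{data} for which \eqref{NS} has no Lipschitz solution with $u\in L^\infty(0,T;H^3)$, for any $\epsilon>0$ and $T>0$.
\item[(iii)] Let $\gamma,\delta>1$, and let $\varpi(\epsilon)>0$ tend to $0$ as $\epsilon\to0$. There are data satisfying \eqref{data} and $\varphi_0\in H^3$, and a sequence $\epsilon_j\to0$, with the following property. Let $T>0$ be as in Theorem \ref{thU} and $v=u^\epsilon-\bar u$. Then $\sup_{t\le T}|v|_2\ge c\epsilon$ for some $c>0$ and all small $\epsilon$. Moreover, for each $s\in(1,3]$ and $\epsilon=\epsilon_j$ with $j$ large,
$$\sup_{t\le T}|v|_\infty\ge\varpi(\epsilon)\epsilon^{\frac34},\quad
\sup_{t\le T}|\nabla v|_\infty\ge\varpi(\epsilon)\epsilon^{\frac14},\quad
\sup_{t\le T}\|v\|_s\ge\varpi(\epsilon)\epsilon^{\frac{3-s}2}.$$
\end{itemize}
\end{theorem}

Thus all regular Euler solutions are inviscid limits in $H^3$ exactly when $\delta\ge\gamma$, and in $W^{1,\infty}$ exactly when $3\delta\ge2\gamma+1$.

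\begin{remark}
Condition \eqref{H} asks for one bounded derivative of $\varphi_0$. For example, it admits $\varphi_0=(1-|x|^2)_+\notin H^2$ when $\theta<2/5$. By Theorem \ref{thS}{\rm(ii)}, the viscous velocity of Theorem \ref{thU} need not belong to $L^\infty(0,T;H^3)$, so it cannot be obtained from a global $H^3$ estimate. Part {\rm(i)} shows that \eqref{H} is optimal among moduli of continuity. We do not claim that it is necessary for each individual datum.
\end{remark}

\begin{remark}
Under \eqref{H3} we also obtain existence for all $\epsilon\in(0,1]$ on a common short interval, as in Theorem \ref{thGLZ}; see Remark \ref{short}. The restriction $\min\{\gamma,\delta\}\le3$ only serves to make solutions classical, as noted in \cite{LY}. Theorem \ref{thGLZ} and interpolation give $O(\epsilon^{(3-s)/2})$ in \eqref{rate2}. By Theorem \ref{thS}{\rm(iii)}, the rate $\epsilon^{2(1-s/3)}$ in the abstract of \cite{GLZ} has to be read as a bound for the squared norm.
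\end{remark}

The main point is the choice of a length scale. In unit time, sound travels a distance of order $\phi$ and momentum diffuses over a distance of order $\sqrt\epsilon\varphi$. We work on balls of radius comparable to $\phi+\sqrt\epsilon\varphi$ which move with the fluid. If $\delta<\gamma$ and \eqref{H} holds, the density is comparable to a constant on each ball, so the vacuum disappears after rescaling. Where sound dominates, we use $H^3$ estimates. Where diffusion dominates, we use $L^6$ parabolic estimates, which need only one derivative of the density.

Several tools come from earlier work. The formulation \eqref{sym} and the energy $\epsilon|\nabla^3\varphi|_2^2$ are from \cite{GLZ}. Uniformly local estimates on balls of fixed size go back to Kato \cite{Kato}. For incompressible flow, the limit on the whole Euler interval is due to Constantin \cite{Con}, and convergence in the top norm by regularization can be found in Masmoudi \cite{Mas}. Lagrangian coordinates were used for uniqueness by Hoff \cite{Hoff}.

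The paper is arranged as follows. Section 2 collects some lemmas. Section 3 gives uniform estimates for approximate solutions without vacuum. Theorems \ref{thU}, \ref{thL} and \ref{thS} are proved in Sections 4, 5 and 6, respectively.

\section{Preliminaries}

By \eqref{par}, $\alpha+\beta>0$, and for $w\in H^1(\R^3)$
\begin{equation}\label{korn}
\bS(w):\nabla w\ge\alpha(\partial_1w_2+\partial_2w_1)^2\ge0,\qquad \int\bS(w):\nabla w\ge\alpha|\nabla w|_2^2 .
\end{equation}
We first recall the Gagliardo-Nirenberg, Moser and Agmon inequalities and the Friedrichs lemma; see for instance \cite{LSU,Majda}.

\begin{lemma}\label{GN}
On $B_1$, $B_2$ or $\R^3$,
\begin{gather}
|\nabla^if|_{2n/i}\le C|f|_\infty^{1-i/n}\|f\|_n^{i/n}\quad(1\le i\le n),\label{GN1}\\
|\nabla^iG(f)|_{6/i}\le C\|f\|_3^{i/3}\quad(1\le i\le3),\label{GN2}\\
|f|_\infty\le C\|f\|_1^{\frac34}\|f\|_3^{\frac14},\qquad [f]\le C\|f\|_2^{\frac12}\|f\|_3^{\frac12}\le C\|f\|_1^{\frac14}\|f\|_3^{\frac34}.\label{GN3}
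\end{gather}
In \eqref{GN2}, $C$ depends on $|f|_\infty$ and on the $C^3$ norm of $G$ on the range of $f$. On $\R^3$, the Sobolev norms in \eqref{GN1}--\eqref{GN2} may be replaced by the $L^2$ norms of the highest derivatives.
\end{lemma}

\begin{lemma}\label{Fr}
Let $\cM_\tau$ be a standard mollifier in $x$, $g\in W^{1,\infty}$ and $f\in L^2$. Then $|\cM_\tau(g\nabla f)-g\nabla\cM_\tau f|_2$ is at most $C|\nabla g|_\infty|f|_2$ and tends to $0$ as $\tau\to0$.
\end{lemma}

The next lemma contains inequalities of the types of Glaeser \cite{Gl} and Lions-Villani \cite{LV}.

\begin{lemma}\label{pos}
Let $0\le f\in H^3(\R^3)$.
\begin{itemize}
\item[(i)] $f^\theta$ is Lipschitz for $\theta\ge2/3$.
\item[(ii)] If $\eta>0$ and $\psi=f+\eta$, then $\big||\nabla\psi|^2/\psi\big|_r\le C|\nabla^2\psi|_r$ for $2\le r\le6$, with an absolute constant $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\nabla f\in C^{1/2}$, Taylor's formula gives $0\le f(x)-s|\nabla f(x)|+Cs^{3/2}$ for all $s>0$. Hence $|\nabla f|\le Cf^{1/3}$, which implies (i). For (ii), an integration by parts gives
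$$\int\frac{|\nabla\psi|^{2r}}{\psi^r}=\frac1{r-1}\int\psi^{1-r}\dv\big(|\nabla\psi|^{2r-2}\nabla\psi\big)\le C\int\Big(\frac{|\nabla\psi|^2}\psi\Big)^{r-1}|\nabla^2\psi| ,$$
and we apply H\"older's inequality.
\end{proof}

Since $\theta\ge2/3$ is equivalent to $3\delta\ge2\gamma+1$, part (i) shows that \eqref{H} is automatic in that range. It follows also that \eqref{H3} implies \eqref{H}.

\begin{lemma}\label{MR}
Let $0<t\le T$, and let $\mu=\mu(s)$ be continuous with $K^{-1}\le\mu\le K$. Let $w$ be supported in $[0,t]\times\overline{B_2}$, with $w(0)=0$ and $w_s,\nabla^2w\in L^6((0,t)\times\R^3)$. Then
$$\|w(t)\|_{W^{1,\infty}}^6+\int_0^t|\nabla^2w|_6^6\,ds\le C(K,T,\alpha,\beta)\int_0^t|w_s-\mu\cL w|_6^6\,ds .$$
\end{lemma}

\begin{proof}
A change of time reduces the problem to $\mu=1$. The Helmholtz projections are bounded in $L^6$ and split $\partial_s-\cL$ into two heat operators. The $L^6$ estimate for the heat equation \cite[Chapter IV]{LSU} therefore bounds $w_s$ and $\nabla^2w$. Extend $w$ by zero to negative times. Since $6>3+2$, the parabolic embedding \cite[Chapter II, Lemma 3.3]{LSU} on $(t-T,t)\times B_2$ bounds $w$ and $\nabla w$ in the supremum norm.
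\end{proof}

Finally we record the Lagrangian form of the equations. Let $(\rho,u)$ be a Lipschitz solution, and let $X(t,y)$ be the flow of $u$, which is bi-Lipschitz in $y$. Put $U=u\circ X$, $F=\nabla X$ and $J=\det F\approx1$. All fluxes in \eqref{NS} are bounded, so Lipschitz test functions $\Psi(t,X^{-1}(t,x))$ with compact support are allowed. They give
\begin{equation}\label{Lag}
\begin{gathered}
\rho\circ X=\rho_0/J,\qquad \partial_t(\rho_0U)=\dv\Sigma,\\
\Sigma=\big(\epsilon\rho_0^\delta J^{1-\delta}\,\bS(u)\circ X-A\rho_0^\gamma J^{1-\gamma}\mathbb I_3\big)F^{-\top}.
\end{gathered}
\end{equation}
In particular, $\rho\circ X\approx\rho_0$ everywhere, by continuity.

\begin{lemma}\label{EI}
Let $w$ be bounded and continuous, let $\nabla w$ and $\Sigma$ be bounded, and let $\partial_t(\rho_0w)=\dv\Sigma$. Then, for $\zeta\in W^{1,1}(\R^3)$,
$$\frac12\int\zeta\rho_0\big(|w(t)|^2-|w(0)|^2\big)=-\int_0^t\!\!\int\Sigma:\nabla(\zeta w)\,ds .$$
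\end{lemma}

\begin{proof}
Mollify the equation in time, test it with $\zeta$ times the mollification of $w$, and use dominated convergence.
\end{proof}

\section{Uniform Regularity}

In this section $\bar W$ is a regular Euler solution on $[0,T]$. The constants $c,C>0$ may depend on this solution, on $T$, on the data and on the parameters \eqref{par}. They do not depend on $\epsilon$ or on the parameter $\eta\in(0,1]$ which removes the vacuum.

\subsection{The approximate problem}

Put
$$\lambda=\tfrac12\big(\min\{\gamma,\delta\}-1\big),\qquad p=\frac{\delta-1}\lambda\ge2,\qquad W_\eta=(c_*\eta,0).$$
We add an unknown $\psi$, which stands for $\rho^\lambda$, and consider
\begin{equation}\label{ext}
\begin{cases}
\psi_t+u\cdot\nabla\psi+\lambda\psi\dv u=0,\\[2pt]
W_t+\cA(W)\nabla W=\big(0,\epsilon\cV(a,u)\big),\qquad a=\varphi^2=\psi^p .
\end{cases}
\end{equation}
For $\psi>0$ this is a symmetric hyperbolic-parabolic system, and we use its classical local theory \cite[Chapter II]{Kaw}. If $\inf\psi(0)>0$ and the data differ from a constant state by $H^3$ functions, there is a unique local solution which differs from that state by an element of $C_tH^3$, with $u\in L^2_tH^4$. It can be continued as long as the $H^3$ norm stays bounded and $\psi$ stays bounded below. The Euler system for $W$ has the same existence and continuation theory in $C_tH^3$ \cite{Kato}. The energy identities below are justified for these solutions by Lemma \ref{Fr}.

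Along particle paths, $\psi$ and $\phi$ are multiplied by $J^{-\lambda}$ and $J^{-k}$. So $\psi$ is bounded above and below while $\nabla u$ is bounded. Also, the relation $\phi=c_*\psi^{k/\lambda}$ persists if it holds initially.

\subsection{Estimates in $H^3$ independent of $(\eta,\epsilon)$}

The following lemma allows every real $p\ge2$. This is what removes the hypothesis on $\varphi_0$ when $\delta\ge\gamma$.

\begin{lemma}\label{visc}
Let $\psi-\eta\in H^3$, $\inf\psi>0$ and $u\in H^4$. Put $\Gamma=[\psi]\,|\nabla^3u|_2+[u]\,|\nabla^3\psi|_2$. Then
\begin{equation}\label{v1}
\langle\nabla^3\cV(a,u),\nabla^3u\rangle\le-\frac\alpha2|\varphi\nabla^4u|_2^2+C\Gamma^2,\qquad
\|\cV(a,u)\|_1\le C\big(1+\|\nabla\psi\|_1\big)\|u\|_3,
\end{equation}
where $C$ depends on $\psi$ only through an upper bound for $|\psi|_\infty$. Moreover,
\begin{equation}\label{v2}
\nabla^3\cV=\dv(\varphi H)+H_0,\qquad |H|_2+|H_0|_2+|\varphi\nabla^2u|_\infty\le C'\big(1+|\varphi\nabla^4u|_2\big),
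\end{equation}
where $C'$ depends only on an upper bound for $\|\psi-\eta\|_3+\|u\|_3$.
\end{lemma}

\begin{proof}
Let $g=|\nabla^2\psi|+|\nabla\psi|^2/\psi$. The proof of Lemma \ref{pos}(ii) applies whenever $\inf\psi>0$, so $|g|_r\le C|\nabla^2\psi|_r$ for $r=2,3,6$. Since $p\ge2$, we have $\psi^{p-1}\le C\varphi$, $\psi^{p-2}\le C$ and $|\nabla\varphi|\le C|\nabla\psi|$. The chain rule gives
\begin{gather*}
|\nabla a|\le C\varphi|\nabla\psi|,\qquad |\nabla^2a|\le C\varphi g,\qquad |\nabla^3a|\le C\big(\varphi|\nabla^3\psi|+|\nabla\psi|g\big),\\
\big|\nabla^4a-\nabla(p\psi^{p-1}\nabla^3\psi)\big|\le C\big(|\nabla\psi||\nabla^3\psi|+g^2\big).
\end{gather*}
The first two bounds imply the estimate of $\|\cV\|_1$. By \eqref{divform},
$$\nabla^3\cV=\dv\big(a\,\bE(\nabla^3u)+\psi^{p-1}\nabla^3\psi*\nabla u\big)+H_0,$$
where
\begin{align*}
|H_0|\le{}& C\varphi\big(|\nabla\psi||\nabla^4u|+g|\nabla^3u|+|\nabla^3\psi||\nabla^2u|\big)\\
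&+C|\nabla\psi|\,g\,|\nabla^2u|+C\big(|\nabla\psi||\nabla^3\psi|+g^2\big)|\nabla u| .
\end{align*}
Write $\mathsf d=|\varphi\nabla^4u|_2$. The divergence term contributes at most $-\alpha\mathsf d^2+C\Gamma\mathsf d$ to the pairing in \eqref{v1}. Sobolev's inequality gives $|\varphi\nabla^3u|_6\le C(\mathsf d+\Gamma)$. Hence
\begin{align*}
\int|H_0||\nabla^3u|\le{}& C\Gamma\mathsf d+C\big(|g|_3|\nabla^3u|_2+|\nabla^3\psi|_2|\nabla^2u|_3\big)|\varphi\nabla^3u|_6\\
&+C\Big([\psi]|g|_3|\nabla^2u|_6+\big([\psi]|\nabla^3\psi|_2+|g|_3|g|_6\big)[u]\Big)|\nabla^3u|_2\\
\le{}& C\Gamma(\mathsf d+\Gamma).
\end{align*}
This proves \eqref{v1}. Finally, $|\varphi\nabla^2u|_\infty\le C\|\varphi\nabla^2u\|_{W^{1,6}}\le C'(1+\mathsf d)$, and \eqref{v2} follows from the pointwise bound for $H_0$.
\end{proof}

\begin{proposition}\label{P1}
Assume \eqref{H3}. For small $\epsilon$ and $\eta$, the solution of \eqref{ext} with data $(\rho_0^\lambda+\eta,W_0+W_\eta)$ exists on $[0,T]$ and satisfies
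\begin{gather}
\|W-W_\eta\|_3^2+\|\psi-\eta\|_2^2+\epsilon|\nabla^3\psi|_2^2+\epsilon\int_0^T|\varphi\nabla^4u|_2^2\,dt\le C,\label{b1}\\
\|W-W_\eta-\bar W\|_1\le C(\epsilon+\eta),\qquad \epsilon[\psi]^2\le C\sqrt\epsilon,\qquad \|\cV\|_1\le C.\label{b2}
\end{gather}
\end{proposition}

\begin{proof}
Work on an interval $[0,T_1]\subset[0,T]$ on which
\begin{equation}\label{boot1}
[W]\le1+\sup_{t\le T}[\bar W],\qquad \epsilon[\psi]^2\le1 .
\end{equation}
There $|\psi|_\infty\le C$. If $\delta\ge\gamma$, then $\phi=c_*\psi$, and we put $Y=0$. If $\delta<\gamma$, then $\psi=\varphi$, and we put $Y=\epsilon|\nabla^3\psi|_2^2$. In the second case
$$(\partial_t+u\cdot\nabla)\nabla^3\psi=-\lambda\varphi\nabla^3\dv u+\sum_{i=1}^3\nabla^i\psi*\nabla^{4-i}u ,$$
so $Y'\le C\epsilon(|\varphi\nabla^4u|_2+\Gamma)|\nabla^3\psi|_2$. In both cases Lemma \ref{visc} gives
\begin{equation}\label{key}
\begin{split}
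&2\epsilon\langle\nabla^3\cV,\nabla^3u\rangle+Y'+\frac{\alpha\epsilon}2|\varphi\nabla^4u|_2^2\\
&\qquad\le C(1+[W]^2)Y+C\epsilon\big([\psi]^2+[W]^2\big)|\nabla^3W|_2^2 .
\end{split}
\end{equation}
The function $Z=\nabla^3W$ solves
\begin{equation}\label{Zeq}
Z_t+\cA(W)\nabla Z=\mathcal C(W)+(0,\epsilon\nabla^3\cV),\qquad \mathcal C(W)=\nabla W*\nabla^3W+\nabla^2W*\nabla^2W,
\end{equation}
and $|\mathcal C(W)|_2\le C[W]|Z|_2$. Also $\langle\cV,u\rangle\le C[\psi]^2|u|_2^2$ by \eqref{divform}. Thus $E=|W-W_\eta|_2^2+|Z|_2^2+Y$ satisfies
\begin{equation}\label{E}
E'+\frac{\alpha\epsilon}2|\varphi\nabla^4u|_2^2\le C\big(1+[W]^2+\epsilon[\psi]^2\big)E .
\end{equation}
The transport equation gives
\begin{equation}\label{E2}
\frac d{dt}\|\psi-\eta\|_2\le C\|u\|_3\big(\|\psi-\eta\|_2+\eta\big).
\end{equation}
Gronwall's inequality yields \eqref{b1} on $[0,T_1]$. The last two bounds in \eqref{b2} follow from \eqref{GN3} and \eqref{v1}.

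The difference $D=W-W_\eta-\bar W$ vanishes at $t=0$ and solves
$$D_t+\cA(W)\nabla D=-\cA(D+W_\eta)\nabla\bar W+(0,\epsilon\cV).$$
Hence $\frac d{dt}\|D\|_1\le C(\|D\|_1+\eta+\epsilon)$, which completes \eqref{b2}. By \eqref{GN3}, $[D]\le C(\epsilon+\eta)^{1/4}$. So \eqref{boot1} is strict for small $\epsilon$ and $\eta$. By continuity and continuation, we may take $T_1=T$.
\end{proof}

\begin{remark}\label{short}
Without \eqref{boot1}, inequalities \eqref{E}--\eqref{E2} hold with $C$ depending on $|\psi|_\infty$. So $\mathcal E=1+E+\|\psi-\eta\|_2^2$ obeys $\mathcal E'\le G(\mathcal E)$, with $G$ continuous and independent of $\epsilon,\eta\in(0,1]$. Thus \eqref{b1} holds on a common interval $[0,T_*]$ for all these $\epsilon$ and $\eta$, and the existence and uniqueness proofs of Section 4 apply there.
\end{remark}

If we take $\epsilon=0$ and omit $\psi$, the proof of Proposition \ref{P1} does not use \eqref{H3}. It gives the following.

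\begin{lemma}\label{Eul}
For small $\eta$, the Euler solution $\bar W^\eta$ with data $W_0+W_\eta$ exists on $[0,T]$, and $\|\bar W^\eta-W_\eta\|_3\le C$. As $\eta\to0$, $\bar W^\eta\to\bar W$ in $C([0,T];W^{1,\infty})$.
\end{lemma}

\subsection{Localization along the flow}

In the rest of this section $\delta<\gamma$, and we assume only \eqref{H}. Put $\rho_0^\eta=(\rho_0^k+\eta)^{1/k}$. Solving \eqref{ext} with data $((\rho_0^\eta)^\lambda,W_0+W_\eta)$ gives a local solution $(\rho,u)$ of \eqref{NS} with data $(\rho_0^\eta,u_0)$. Our aim is the following result.

\begin{proposition}\label{P2}
There are $\epsilon_0,\eta_0>0$ such that, for $\epsilon\le\epsilon_0$ and $\eta\le\eta_0$, this solution exists on $[0,T]$ and satisfies $|W-\bar W^\eta|_2\le C\epsilon$. Moreover, pointwise,
\begin{equation}\label{pt}
|W-\bar W^\eta|\le C\epsilon^{\frac34}\varphi,\qquad |\nabla(W-\bar W^\eta)|+|\log(\rho/\bar\rho^\eta)|\le C\epsilon^{\frac14}.
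\end{equation}
\end{proposition}

Until the end of the section we drop the index $\eta$ from $\rho_0^\eta$, $\bar\rho^\eta$ and $\bar W^\eta$. Set
$$q=\log\rho,\qquad \bar q=\log\bar\rho,\qquad \sigma=q-\bar q,\qquad D=(d,v)=W-\bar W .$$
Since $\theta<1$, the map $s\mapsto(s^{1/\theta}+\eta)^\theta$ is $1$-Lipschitz. So \eqref{H} holds uniformly in $\eta$, and $|\nabla q_0|\le C/\varphi_0$.

Let $\bar X$ be the flow of $\bar u$. Then $\bar q=q_0\circ\bar X^{-1}+h$, where $h_t+\bar u\cdot\nabla h=-\dv\bar u$ and $h(0)=0$. Lemma \ref{Eul} gives $|h|_\infty+|\nabla h|_6\le C$, and therefore
\begin{equation}\label{qbar}
|\nabla\bar q|\le C/\bar\varphi+|\nabla h|,\qquad |\cV(\bar a,\bar u)|_2=\big|\bar a\big(\cL\bar u+\delta\,\bS(\bar u)\nabla\bar q\big)\big|_2\le C .
\end{equation}

Suppose that the solution exists on $[0,T_1]\subset[0,T]$ and satisfies there
\begin{equation}\label{boot2}
|\nabla D|_\infty+|\sigma|_\infty\le\kappa .
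\end{equation}
The number $\kappa\in(0,1]$ will be fixed in Lemma \ref{L6}. No constant $C$ below depends on $\kappa$ or $T_1$.

By \eqref{boot2}, the flow $X(t,\cdot)$ of $u$ is $\Lambda$-bi-Lipschitz with $1\le\Lambda\le C$, and $\rho\circ X\approx\rho_0$. Let $L\ge1$ be a Lipschitz constant of $\rho_0^k+\sqrt\epsilon\varphi_0$, uniform in $\epsilon$ and $\eta$. For $y\in\R^3$ define
\begin{gather*}
R(y)=\frac{\rho_0^k(y)+\sqrt\epsilon\,\varphi_0(y)}{4\Lambda L},\\
m=\frac{\rho_0^k(y)}{R(y)},\qquad \nu=\frac{\epsilon\varphi_0^2(y)}{R(y)^2},\qquad \omega=\Big(\frac{R(y)}{\varphi_0(y)}\Big)^{\frac12}.
\end{gather*}
As $\delta<\gamma$, we have $R\le C\varphi_0\le C$. Thus
\begin{equation}\label{scales}
m+\sqrt\nu=4\Lambda L\ge4,\qquad \nu^{\frac14}\omega=\epsilon^{\frac14},\qquad \epsilon^{\frac14}+R^{\frac12}+\omega^2\le C\omega\le C .
\end{equation}

\begin{lemma}\label{cover}
For each $y$ there are points $y_1,\dots,y_N$, independent of $t$, with $N\le C$ and $\rho_0(y_i)\approx\rho_0(y)$, such that
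$$B\big(X(t,y),2R(y)\big)\subset\bigcup_iB\big(X(t,y_i),R(y_i)\big).$$
On the ball on the left, $\rho(t,\cdot)\approx\rho_0(y)$. Moreover, for $n=1,2$ and all $(t,x)$,
\begin{equation}\label{avg}
\int_{\{y:\ |x-X(t,y)|<nR(y)\}}R(y)^{-3}\,dy\approx1 .
\end{equation}
\end{lemma}

\begin{proof}
The preimage of the ball on the left lies in $B(y,2\Lambda R(y))$. For $y'$ in this set, $|R(y')-R(y)|\le R(y)/2$. Also $|q_0(y')-q_0(y)|\le C$, because $|\nabla q_0|\le C/R$. Cover this set by $N\le C$ balls of radius $R(y)/(2\Lambda)$ with centers $y_i$ in it. This proves the first two assertions.

If $x=X(t,y')$, the domain of integration in \eqref{avg} contains $B(y',R(y')/(2\Lambda))$ and is contained in $B(y',4\Lambda R(y'))$. On this domain $R(y)\approx R(y')$, and \eqref{avg} follows.
\end{proof}

The \emph{chart at $y$} is the change of variables $x=X(t,y)+R(y)\xi$, $\xi\in B_2$, together with the replacements
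$$(W,\bar W)\mapsto R(y)^{-1}(W,\bar W),\qquad (q,\bar q)\mapsto\big(q-q_0(y),\bar q-q_0(y)\big).$$
We keep the same letters in a chart, and set there $a=e^{(\delta-1)q}$ and $\bar a=e^{(\delta-1)\bar q}$. Then $\phi=c_*me^{kq}$ and $\bar\phi=c_*me^{k\bar q}$. The quantities $\nabla W$, $\nabla\bar W$ and $\sigma$ are unchanged. With $b=u-u(t,0)$ and $\dot f=f_t+b\cdot\nabla f$, the equations become
\begin{gather}
\dot q+\dv u=0,\qquad \dot W+k\phi\,\mathcal KW=\big(0,\nu\cV(a,u)\big),\label{c1}\\
\dot\sigma+\dv v+v\cdot\nabla\bar q=0,\qquad \dot D+k\phi\,\mathcal KD=-\cA(D)\nabla\bar W+\big(0,\nu\cV(a,u)\big).\label{c2}
\end{gather}
In a chart, norms are taken over $B_2$ unless $B_1$ is indicated. From \eqref{qbar}--\eqref{scales} and Lemmas \ref{Eul} and \ref{cover},
\begin{gather}
|(q,\bar q,b,\phi,\bar\phi,\nabla W,\nabla\bar W)|_\infty\le C,\label{c3}\\
|\nabla\bar q|_6+|\nabla^2\bar W|_6+|\nabla^3\bar W|_2\le C\big(\omega^2+R^{\frac12}\big)\le C\omega .\label{c4}
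\end{gather}
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$.

We shall use Lemma \ref{cover} as follows. The numbers $R,m,\nu,\omega$ at $y$ and at $y_i$ are comparable. So a norm over $B_2$ of $D$, of $\sigma$, or of derivatives of the unknowns, multiplied by fixed powers of $m,\nu,\omega$, is at most $C$ times the sum of the same quantities over $B_1$ in the charts at $y_i$. This remains true after integration in time, since the $y_i$ do not depend on $t$. All suprema over $y$ below are finite, because $R,m,\nu,\omega$ are bounded above and below for fixed $\epsilon$ and $\eta$.

\subsection{Local estimates independent of $(\eta,\epsilon)$}

We begin with the $L^2$ estimate of the difference.

\begin{lemma}\label{L2}
In every chart, $|D|_2+|\sigma|_2\le C\epsilon^{1/4}\le C\omega$. In the original variables, $\|D\|_{L^2(\R^3)}\le C\epsilon$.
\end{lemma}

\begin{proof}
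Multiply the equations \eqref{c2} by $\nu\chi^2e^q\sigma$ and $\chi^2e^qD$, and use $(e^q)_t+\dv(e^qb)=0$. We have $D\cdot\mathcal KD=\dv(d\,v)$, and $\nabla(e^q\phi)=(1+1/k)e^q\nabla\phi$ is bounded. Hence the inviscid terms in the equation for $D$ contribute at most $C|D|_2^2$.

Put $w=\chi v$ and $f=\nu\cV(\bar a,\bar u)$. The viscous term splits as
$$\nu e^q\cV(a,u)=\nu\dv\big(e^{\delta q}\bS(v)\big)+\nu\dv\big((e^{\delta q}-e^{\delta\bar q})\bS(\bar u)\big)+e^{\bar q}f .$$
Pointwise, $\bS(v):\nabla(\chi^2v)\ge\bS(w):\nabla w-C|v|(|\nabla w|+|v|)$. Using both parts of \eqref{korn}, we find that the viscous term contributes at most
$$-c\nu|\nabla w|_2^2+C\nu\big(|v|_2+|\sigma|_2\big)\big(|\nabla w|_2+|v|_2\big)+C|f|_2|v|_2 .$$
The equation for $\sigma$ contributes at most
$$C\nu|\sigma|_2\big(|\sigma|_2+|\nabla w|_2+|v|_2+|w|_3|\nabla\bar q|_6\big),$$
and $|w|_3|\nabla\bar q|_6\le C|\nabla w|_2$. Since $D(0)=0$ and $\sigma(0)=0$, we obtain
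\begin{equation}\label{loc}
\int_{B_1}\big(|D|^2+\nu\sigma^2\big)(t)\le C\int_0^t\!\!\int_{B_2}\big(|D|^2+\nu\sigma^2+|f|^2\big)\,ds .
\end{equation}
By \eqref{c4} and \eqref{scales}, $|f|_2\le C\nu\omega\le C\epsilon^{1/4}$. Take the supremum over $y$, and apply Lemma \ref{cover} and Gronwall's inequality. Since $|d|\approx m|\sigma|$ and $m+\sqrt\nu\ge4$, the first assertion follows.

For the second, multiply \eqref{loc} by $R(y)^2$ and integrate in $y$. By \eqref{avg}, the quantity $I=\int_{\R^3}(|D|^2+\epsilon a\sigma^2)$ in the original variables satisfies
$$I(t)\le C\int_0^t\big(I+\epsilon^2\|\cV(\bar a,\bar u)\|_{L^2(\R^3)}^2\big)\,ds .$$
By \eqref{qbar}, $I\le C\epsilon^2$.
\end{proof}

We call a chart \emph{acoustic} if $m\ge1$, and \emph{viscous} if $m<1$. In a viscous chart, $1\le\nu\le C$ and $\omega\le\epsilon^{1/4}$.

\begin{lemma}\label{L3}
In every chart, $\|d\|_3\le C\omega$. In an acoustic chart,
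\begin{equation}\label{ac}
\|D\|_3+\|\nabla^2u\|_1+\|\nabla q\|_2\le C\omega .
\end{equation}
\end{lemma}

\begin{proof}
\underline{Step 1}: product estimates. Let $q_*(t)=\bar q(t,0)$, and let $\Pi$ be the Taylor polynomial of degree one of $\bar W(t,\cdot)$ at $0$. By \eqref{c4} and Morrey's inequality,
\begin{equation}\label{osc}
|\bar q-q_*|_\infty+|\bar W-\Pi|_\infty\le C\omega .
\end{equation}
Hence $|q-q_*|_2+|W-\Pi|_2\le C\omega$ by Lemma \ref{L2}. Recall that $\|f\|_n\le C(|f|_2+|\nabla^nf|_2)$. Apply Lemma \ref{GN} to the bounded functions $q-q_*$, $e^{kq}-e^{kq_*}$ and $\nabla(W-\Pi)$. This gives
\begin{equation}\label{m1}
\begin{gathered}
|\nabla^2W|_4^2\le C(\omega+|\nabla^3W|_2),\\
|\nabla^3\phi|_2\le Cm(\omega+|\nabla^3q|_2),\qquad m|\nabla^3q|_2\le C(\omega+|\nabla^3\phi|_2).
\end{gathered}
\end{equation}
It also gives, for $i=1,2,3$,
$$|\nabla^i(q,a)|_{6/i}\le C(\omega+|\nabla^3q|_2)^{\frac i3},\qquad |\nabla^{4-i}u|_{6/(3-i)}\le C(\omega+|\nabla^4u|_2)^{1-\frac i3}.$$
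By H\"older's and Young's inequalities, for every $\tau\in(0,1)$,
\begin{equation}\label{m2}
\mathcal R:=\sum_{i=1}^3\big||\nabla^i(q,a)|\,|\nabla^{4-i}u|\big|_2\le\tau|\nabla^4u|_2+C_\tau(\omega+|\nabla^3q|_2).
\end{equation}
No bound on $|\nabla q|_\infty$ has been used here.

\underline{Step 2}: the energy inequality. Apply $\nabla^3$ to the equations \eqref{c1}, and multiply by $\nu\chi^2\nabla^3q$ and $\chi^2\nabla^3W$. By symmetry, \eqref{c3} and \eqref{m1}, the inviscid terms in the equation for $W$ contribute at most $C(\omega^2+|\nabla^3W|_2^2)$. The equation for $q$ contributes at most
$$C\nu|\nabla^3q|_2\big(|\nabla^3q|_2+|\nabla^4u|_2+\mathcal R\big).$$
By \eqref{divform},
$$\nabla^3\cV=\dv\Big(a\,\bE(\nabla^3u)+\sum_{i=1}^3\nabla^ia*\nabla^{4-i}u\Big).$$
So the viscous term contributes at most
$$-c\nu|\chi\nabla^4u|_2^2+C\nu\big(\mathcal R+|\nabla^3u|_2\big)\big(|\nabla^4u|_2+|\nabla^3u|_2\big).$$
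Put $e=|\nabla^3W|^2+\nu|\nabla^3q|^2$. By \eqref{m2}, for every $\tau\in(0,1)$,
\begin{equation}\label{top}
\frac d{dt}\int\chi^2e+c\nu\int_{B_1}|\nabla^4u|^2\le\tau\nu\int_{B_2}|\nabla^4u|^2+C_\tau\Big(\omega^2+\int_{B_2}e\Big).
\end{equation}

\underline{Step 3}: the supremum over charts. Define
$$\mathcal E(t)=\sup_y\frac{m^2}{\omega^2}\int_{B_1}e(t),\qquad \mathcal D(t)=\sup_y\frac{m^2\nu}{\omega^2}\int_0^t\!\!\int_{B_1}|\nabla^4u|^2\,ds .$$
At $t=0$ we have $W=\bar W$. So \eqref{c4} and the last inequality in \eqref{m1} give $m^2\int_{B_2}e(0)\le C\omega^2$. This is the reason for the weight $m$. By \eqref{top} and Lemma \ref{cover},
$$\mathcal E(t)+c\mathcal D(t)\le C\tau\mathcal D(t)+C_\tau\Big(1+\int_0^t\mathcal E\,ds\Big).$$
Fix $\tau$ small. Then $\mathcal E\le C$, and so $m^2\int_{B_2}e\le C\omega^2$ in every chart.

If $m\ge1$, this gives $|\nabla^3W|_2\le C\omega$, and then $|\nabla^3q|_2\le C\omega$ by \eqref{m1}. If $m<1$, then $\nu\ge1$, so $m|\nabla^3q|_2\le C\omega$, and then $|\nabla^3\phi|_2\le C\omega$ by \eqref{m1}. The lemma follows from these bounds, \eqref{c4}, and the $L^2$ bounds for $D$, $q-q_*$ and $W-\Pi$.
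\end{proof}

In viscous charts the velocity is controlled by parabolic regularity.

\begin{lemma}\label{L6}
If $\kappa$ and $\epsilon$ are small, then in every viscous chart
$$\|D\|_{W^{1,\infty}(B_1)}+\|\sigma\|_{L^\infty(B_1)}\le C\omega .$$
\end{lemma}

\begin{proof}
For $n=1,2$, let $Q_n=\|v\|_{W^{1,6}(B_n)}^6+\|\nabla q\|_{L^6(B_n)}^6$. The equation for $v$ reads
$$v_t-\nu a\cL v=-b\cdot\nabla v-v\cdot\nabla\bar u-k^2(\phi^2\nabla q-\bar\phi^2\nabla\bar q)+\nu a\big(\cL\bar u+\delta\,\bS(u)\nabla q\big).$$
Put $w=\chi v$ and $\mu(t)=\nu e^{(\delta-1)q_*(t)}$. In a viscous chart $\mu\approx1$, and $|\nu a-\mu|\le C(\kappa+\epsilon^{1/4})$ by \eqref{boot2} and \eqref{osc}. By \eqref{c3}--\eqref{c4},
$$|w_t-\mu\cL w|_6^6\le C(\kappa+\epsilon^{\frac14})^6|\nabla^2w|_6^6+C(\omega^6+Q_2).$$
We fix $\kappa$, and take $\epsilon$, so small that the first term on the right is absorbed in Lemma \ref{MR}. Then
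\begin{equation}\label{par1}
\|w(t)\|_{W^{1,\infty}}^6+\int_0^t|\nabla^2w|_6^6\,ds\le C\omega^6+C\int_0^tQ_2\,ds .
\end{equation}
Next, $(\partial_t+b\cdot\nabla)\nabla q=-\nabla\dv u-(\nabla u)^\top\nabla q$. Therefore
$$\frac d{dt}|\chi\nabla q|_6^6\le C\big(|\nabla q|_6^6+|\chi\nabla^2u|_6^6\big)\le C\big(\omega^6+Q_2+|\nabla^2w|_6^6\big).$$
Since $|\nabla q(0)|_6\le C\omega$, we get $Q_1(t)\le C\omega^6+C\int_0^tQ_2\,ds$ in viscous charts. In acoustic charts, $Q_1\le C\omega^6$ by \eqref{ac}.

Lemma \ref{cover} and Gronwall's inequality for $\sup_y\omega^{-6}Q_1$ now give $Q_2\le C\omega^6$ in every chart. The bound for $v$ follows from \eqref{par1}, and the bound for $d$ from Lemma \ref{L3}. Finally, $|\sigma|_\infty\le C(|\sigma|_2+|\nabla q|_6+|\nabla\bar q|_6)\le C\omega$.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}

In an acoustic chart, \eqref{ac} gives
$$\|\cV(a,u)\|_1=\big\|a\big(\cL u+\delta\,\bS(u)\nabla q\big)\big\|_1\le C\omega .$$
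Also $\|\cA(D)\nabla\bar W\|_1\le C\|D\|_1$ by \eqref{c3}--\eqref{c4}. The $H^1$ estimate for the symmetric system \eqref{c2}, with the viscous term treated as a source, is then
$$\frac d{dt}\int\chi^2\big(|D|^2+|\nabla D|^2\big)\le C\|D\|_1^2+C\nu^2\omega^2 .$$
In a viscous chart, $\|D\|_{H^1(B_1)}\le C\nu\omega$ by Lemma \ref{L6}. Apply Lemma \ref{cover} and Gronwall's inequality to $\sup_y(\nu\omega)^{-2}\|D\|^2_{H^1(B_1)}$. This gives $\|D\|_1\le C\nu\omega$ in every chart.

In an acoustic chart we interpolate with \eqref{ac} by \eqref{GN3}, and use $|\sigma|\le C|d|$ and \eqref{scales}. We find, on $B_1$,
$$|D|\le C\nu^{\frac34}\omega=C\sqrt\nu\,\epsilon^{\frac14},\qquad |\nabla D|+|\sigma|\le C\nu^{\frac14}\omega=C\epsilon^{\frac14}.$$
The same bounds hold in viscous charts by Lemma \ref{L6}. Every point is the center of a chart, and $R\sqrt\nu=\sqrt\epsilon\varphi_0(y)$. Hence \eqref{pt} holds on $[0,T_1]$. For $\epsilon\le\epsilon_0$, with $\epsilon_0$ independent of $\eta$, this improves \eqref{boot2} to the bound $\kappa/2$.

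It remains to check the continuation criterion for fixed $\epsilon$ and $\eta$. Under \eqref{boot2}, $\nabla W$ and $q$ are bounded on $\R^3$. Repeat Steps 1--2 of Lemma \ref{L3} in the original variables, with $\chi\equiv1$ and the homogeneous form of Lemma \ref{GN}. The term with $\tau$ in \eqref{top} is now absorbed directly, and
$$\frac d{dt}\big(|\nabla^3W|_2^2+\epsilon|\nabla^3q|_2^2\big)\le C_{\epsilon,\eta}\big(|\nabla^3W|_2^2+\epsilon|\nabla^3q|_2^2\big).$$
With Lemma \ref{L2}, this bounds $\|W-W_\eta\|_3$ independently of $T_1$. The corresponding bound for $\psi$ follows, since $\psi$ is a smooth function of $\phi$ on its range. The left side of \eqref{boot2} is continuous in $t$ and vanishes at $t=0$, so we may take $T_1=T$. The $L^2$ bound is contained in Lemma \ref{L2}. \qed

\section{Proof of Theorem \ref{thU}}

Fix a small $\epsilon>0$. We divide the proof into four steps. In the compactness and uniqueness arguments, constants may depend on $\epsilon$.

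\underline{Step 1}: existence under \eqref{H3}. For the solutions of Proposition \ref{P1}, $(\psi-\eta,W-W_\eta)$ is bounded in $L^\infty_tH^3$, and its time derivative is bounded in $L^\infty_tH^1$. Along a sequence $\eta\to0$, it converges weakly* in $L^\infty_tH^3$ and strongly in $C([0,T];C^1_{loc})$. The limit solves \eqref{ext}. It satisfies \eqref{b1} and \eqref{b2} with $\eta=0$, where $\varphi\nabla^4u$ means $\nabla(\varphi\nabla^3u)-\nabla^3u\otimes\nabla\varphi$. It also inherits the decomposition \eqref{v2}, with $H,H_0\in L^2_tL^2$ and $\varphi\nabla^2u\in L^2_tL^\infty$.

Define $\rho$ by $\rho\circ X=\rho_0/J$. Then $\rho$ solves the continuity equation, $\psi=\rho^\lambda$ and $\phi=c_*\rho^k$. The functions $\rho^\gamma$ and $\rho^\delta$ are $C^1$ functions of $\phi$ and $\psi$, and $u\in H^1((0,T)\times\R^3)$. So multiplying the equation for $u$ by $\rho$ gives \eqref{NS} in the sense of distributions.

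Moreover, $|u_t+u\cdot\nabla u|\le g(t)(\phi+\varphi)$ almost everywhere, with $g\in L^2(0,T)$. Integrating along paths and using continuity, we get $|U(t,y)-u_0(y)|\le C(\phi_0+\varphi_0)(y)$ for all $y$. This gives (C).

For the continuity in $H^3$, put $Z_\tau=\cM_\tau\nabla^3W\in C([0,T];L^2)$. By \eqref{Zeq}, \eqref{v2} and Lemma \ref{Fr},
$$\partial_tZ_\tau+\cA(W)\nabla Z_\tau=f_\tau+\big(0,\epsilon\dv(\varphi\cM_\tau H)\big),$$
where $f_\tau$ converges in $L^2_tL^2$. By the same lemma, $\varphi\nabla\cM_\tau\nabla^3u$ is bounded in $L^2_tL^2$. Since $\cM_\tau H\to H$ in $L^2_tL^2$, the $L^2$ estimate for $Z_\tau-Z_{\tau'}$ shows that $Z_\tau$ is Cauchy in $C([0,T];L^2)$. Hence $W\in C([0,T];H^3)$.

\underline{Step 2}: existence under \eqref{H} for $\delta<\gamma$. Denote the solutions of Proposition \ref{P2} by $(\rho^\eta,u^\eta)$. By \eqref{pt}, $W^\eta$ is bounded in $W^{1,\infty}$, uniformly in $t$, $\eta$ and $\epsilon$. Hence $\phi^\eta_t$ is bounded, and $\rho^\eta$ is equicontinuous. The momentum $\rho^\eta u^\eta$ is equicontinuous in $x$, and its time derivative is bounded in $W^{-1,\infty}$. So it is equicontinuous in $(t,x)$.

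Along a sequence $\eta\to0$, both $\rho^\eta$ and $\rho^\eta u^\eta$ converge locally uniformly. Thus $u^\eta$ converges uniformly on compact sets where the limit density $\rho$ is positive. Since $|u^\eta-\bar u^\eta|\le C\varphi^\eta$, it converges locally uniformly everywhere. Also $\nabla u^\eta$ converges weakly* in $L^\infty$.

The limit satisfies (A), (B) and the estimates of Proposition \ref{P2}, with $\bar W$ in place of $\bar W^\eta$. In particular, $W=\bar W$ on $\{\rho=0\}$. A particle path in this set is therefore a vacuum path of the Euler flow, and (C) holds.

\underline{Step 3}: uniqueness for $\delta\le\gamma$. Take two Lipschitz solutions, and use the notation of \eqref{Lag}. Put $w=U_1-U_2$ and $\zeta(y)=\exp(-\sqrt{1+|y|^2})$, and define
$$I(t)=\int\zeta^2\rho_0|w|^2,\qquad K(t)=\int_0^t\!\!\int\zeta^2\rho_0^\delta|\nabla w|^2\,ds .$$
Write $\bS(u)=\mathcal S(\nabla u)$. Since $\nabla u_i\circ X_i=\nabla U_iF_i^{-1}$ and $\rho_0^\gamma\le C\rho_0^\delta$,
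$$\Sigma_1-\Sigma_2=\epsilon\rho_0^\delta\mathcal B(\nabla w)+O\big(\rho_0^\delta|F_1-F_2|\big),\qquad \mathcal B(N)=J_1^{1-\delta}\mathcal S(NF_1^{-1})F_1^{-\top}.$$
Applying \eqref{korn} to $f\circ X_1^{-1}$ gives $\int\mathcal B(\nabla f):\nabla f\ge c|\nabla f|_2^2$ for $f\in H^1$.

We choose $f=\zeta\rho_0^{\delta/2}w$. By \eqref{H}, $|\nabla\rho_0^{\delta/2}|\le C\rho_0^{1/2}$, so $\nabla f=\zeta\rho_0^{\delta/2}\nabla w+O(\zeta\rho_0^{1/2}|w|)$. Therefore
$$\int\zeta^2\rho_0^\delta\,\mathcal B(\nabla w):\nabla w\ge cK'-CI .$$
As $F_1-F_2=\int_0^t\nabla w\,ds$, we also have $\int\zeta^2\rho_0^\delta|F_1-F_2|^2\le tK$. Lemma \ref{EI} with weight $\zeta^2$, the bound $\rho_0^\delta\le C\rho_0$ and Young's inequality give
$$I(t)+cK(t)\le C\int_0^t(I+K)\,ds .$$
So $w=0$ where $\rho_0>0$. Where $\rho_0=0$, $w=0$ by (C). Hence $X_1=X_2$, and the two solutions coincide.

\underline{Step 4}: uniqueness for $\delta>\gamma$. Now $\theta>1$, so $\varphi$ is a Lipschitz function of $\phi$ on bounded sets. We first show that a Lipschitz solution solves \eqref{sym} on all of $(0,T)\times\R^3$, with $\cV$ in the form \eqref{divform}.

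By \eqref{Lag}, $\phi$ is Lipschitz in $(t,x)$ and solves its equation. On $\{\rho>0\}$ we may divide the momentum equation by $\rho$. Let $g$ be smooth, with $g=0$ on $[0,1]$ and $g=1$ on $[2,\infty)$, and put $g_\tau=g(\phi_0\circ X^{-1}/\tau)$. Then
$$(\partial_t+u\cdot\nabla)(g_\tau u)=g_\tau(\epsilon\cV-k\phi\nabla\phi).$$
We have $a|\nabla g_\tau|\le C\tau^{2\theta-1}$, and $\phi$, $a$, $\nabla a$ vanish on the vacuum. So the right side tends to $\epsilon\cV-k\phi\nabla\phi$ as $\tau\to0$. The left side tends to $(\partial_t+u\cdot\nabla)(\mathbf 1_{\{\rho>0\}}u)$. By (C), $\mathbf 1_{\{\rho=0\}}u$ is constant along paths, and \eqref{sym} follows.

We now argue as in \cite{GLZ}. Let $W_1$ be a Lipschitz solution, let $W_2$ be the solution of Step 1, and put $D=(d,v)=W_1-W_2$. Write
$$\cV(a_1,u_1)-\cV(a_2,u_2)=\cV(a_1,v)+\cV(a_1-a_2,u_2).$$
Test the equation for $D$ with $\zeta(x)^2D$, and integrate by parts to remove the derivative from $a_1-a_2$. This gives
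$$\frac d{dt}|\zeta D|_2^2+\alpha\epsilon|\zeta\varphi_1\nabla v|_2^2\le C|\zeta D|_2^2+C\int\zeta^2|a_1-a_2|\big(|\nabla v|+|v|+|\nabla^2u_2||v|\big).$$
Here $|a_1-a_2|\le C|d|(\varphi_1+\varphi_2)\le C|d|(\varphi_1+|d|)$. So the last integral is at most
$$C|\zeta d|_2\big(|\zeta\varphi_1\nabla v|_2+|\zeta D|_2+|\nabla^2u_2|_3|\zeta\varphi_1v|_6+|\varphi_2\nabla^2u_2|_\infty|\zeta v|_2\big).$$
We have $|\zeta\varphi_1v|_6\le C(|\zeta\varphi_1\nabla v|_2+|\zeta v|_2)$ and $\varphi_2\nabla^2u_2\in L^2_tL^\infty$. Gronwall's inequality gives $D=0$. \qed

\section{Vanishing viscosity limit}

In this section we prove Theorem \ref{thL}. For $\delta<\gamma$, \eqref{rate1} was obtained in Step 2 of Section 4. Under \eqref{H3}, Step 1 gives $\|W^\epsilon-\bar W\|_1\le C\epsilon$ and $\|W^\epsilon-\bar W\|_3\le C$. By \eqref{GN3}, these imply \eqref{rate1} for $\delta\ge\gamma$. It remains to prove the following lemma, since interpolation between $H^1$ and $H^3$ then gives \eqref{rate2}.

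\begin{lemma}
Under \eqref{H3}, $\sup_{0\le t\le T}\|W^\epsilon-\bar W\|_3\to0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Put $\bar Z=\nabla^3\bar W$ and $\bar Z_\tau=\cM_\tau\bar Z$. Then $\bar Z_\tau\to\bar Z$ in $C([0,T];L^2)$. By \eqref{Zeq} and Lemma \ref{Fr},
$$\partial_t\bar Z_\tau+\cA(\bar W)\nabla\bar Z_\tau=\mathcal C(\bar W)+r_\tau,\qquad r_\tau\to0\ \text{ in }L^2(0,T;L^2).$$
Let $W$ be the solution of Proposition \ref{P1}, and put $N=\nabla^3W-\bar Z_\tau$. Then
$$N_t+\cA(W)\nabla N=\mathcal C(W)-\mathcal C(\bar W)-r_\tau-\cA(W-\bar W)\nabla\bar Z_\tau+(0,\epsilon\nabla^3\cV).$$
By \eqref{b1} and \eqref{b2},
\begin{gather*}
|\mathcal C(W)-\mathcal C(\bar W)|_2\le C\|W-W_\eta-\bar W\|_3\le C\big(|N|_2+|\bar Z-\bar Z_\tau|_2+\epsilon+\eta\big),\\
|\cA(W-\bar W)\nabla\bar Z_\tau|_2+\epsilon\big|\langle(0,\nabla^3\cV),\bar Z_\tau\rangle\big|\le C_\tau(\epsilon+\eta).
\end{gather*}
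By \eqref{key} and \eqref{b2}, $2\epsilon\langle\nabla^3\cV,\nabla^3u\rangle+Y'\le CY+C\sqrt\epsilon$. Hence
$$\frac d{dt}\big(|N|_2^2+Y\big)\le C\big(|N|_2^2+Y+|\bar Z-\bar Z_\tau|_2^2+|r_\tau|_2^2\big)+C_\tau(\sqrt\epsilon+\eta),$$
with $C$ independent of $\tau$. Initially, $N=\bar Z-\bar Z_\tau$ and $Y\le C\epsilon$. Apply Gronwall's inequality and let $\eta\to0$. By lower semicontinuity,
$$\sup_{t\le T}|\nabla^3(W^\epsilon-\bar W)|_2^2\le C\sup_{t\le T}|\bar Z-\bar Z_\tau|_2^2+C\int_0^T|r_\tau|_2^2\,dt+C_\tau\sqrt\epsilon .$$
Now let $\epsilon\to0$, and then $\tau\to0$.
\end{proof}

\section{Proof of Theorem \ref{thS}}

Let $\Theta(x)=\exp\big(-|x|^2/(1-|x|^2)\big)$ in $B_1$, and $\Theta=0$ outside $B_1$. Every positive power of $\Theta$ is smooth. For $j\ge1$ put $z_j=2^{-j}e_1$. If $0<\ell_j\le2^{-j-4}$, the balls $B(z_j,2\ell_j)$ are disjoint and lie in $B_1$. In the first two subsections we take $u_0\in C_c^\infty$ with $u_0=x_1e_2$ on $B_1$. There the constants may depend on $\epsilon$ and on a supposed solution, but not on $j$.

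\subsection{Nonexistence for $3\delta<2\gamma+1$}

Viscosity forces a small isolated drop to have little strain, whereas the vacuum around it keeps shearing. Choose $\ell_j\le2^{-j-4}$ so that $\varpi(s)\ge js$ for $0<s\le\ell_j$, and put
$$\rho_0=\sum_jh_j\Theta\Big(\frac{x-z_j}{\ell_j}\Big),\qquad h_j=(j\ell_j)^{\frac2{\delta-1}} .$$
Since $1/\theta>3/2$, we have $\|\rho_0^k\|_3\le C\sum_jj^{1/\theta}\ell_j^{1/\theta-3/2}<\infty$. Between $x$ and $x'$, the $j$-th summand of $\varphi_0$ changes by at most $Cj\min\{|x-x'|,\ell_j\}\le C\varpi(|x-x'|)$. At most two summands change, so $\varphi_0$ has the stated modulus of continuity.

Suppose that there is a Lipschitz solution on $[0,T]$. Let $\Omega_t=X(t,B(z_j,\ell_j))$. By (C), $X(t,y)=y+ty_1e_2$ for $y\in\partial B(z_j,\ell_j)$. So $u-x_1e_2$ vanishes on $\partial\Omega_t$, and
$$\int_{\Omega_t}(\partial_1u_2+\partial_2u_1)=|\Omega_t|\approx\ell_j^3 .$$
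For $0<\tau<1$, the set $\Omega_t'=X(t,B(z_j,\tau\ell_j))$ satisfies $|\Omega_t\setminus\Omega_t'|\le C(1-\tau)\ell_j^3$. Since $\nabla u$ is bounded, we can fix $\tau$, independent of $j$ and $t$, so that the integral over $\Omega_t'$ is at least $c\ell_j^3$. On $\Omega_t'$ we have $\rho\ge ch_j$. By \eqref{korn} and the Cauchy-Schwarz inequality,
$$\epsilon\int_0^T\!\!\int_{\Omega_t}\rho^\delta\,\bS(u):\nabla u\,dt\ge ch_j^\delta\ell_j^3 .$$

On the other hand, apply Lemma \ref{EI} to $w=U-u_0(z_j)$, with $\zeta\in C_c^\infty(B(z_j,2\ell_j))$ equal to $1$ on $B(z_j,\ell_j)$. It gives
\begin{align*}
\epsilon\int_0^T\!\!\int_{\Omega_t}\rho^\delta\,\bS(u):\nabla u\,dt&\le\frac12\int_{\Omega_0}\rho_0|u_0-u_0(z_j)|^2+\int_0^T\!\!\int_{\Omega_t}A\rho^\gamma\dv u\,dt\\
&\le C\ell_j^3\big(h_j\ell_j^2+h_j^\gamma\big).
\end{align*}
Thus $c\le C(j^{-2}+h_j^{\gamma-\delta})$, which is false for large $j$. This proves (i).

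\subsection{Loss of $H^3$ regularity for $\delta<\gamma$}

By (i), we may assume $2/3\le\theta<1$. Let $\ell_j=2^{-j-4}$. Choose $\chi_j\in C_c^\infty(B(z_j,2\ell_j))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $B(z_j,\ell_j)$. Choose $0\le\zeta_j\in C_c^\infty(B(z_j,\ell_j))$ with $\int\zeta_j=1$. Define
$$\rho_0^k=\sum_j\chi_j(y)\big(n_j^{-1/\theta}+n_j^{-3}\sin(n_jy_1)\big).$$
We take $n_j\ge j+1$ so large that the $j$-th summand has $H^3$ norm at most $C|\chi_j|_2$, and that
\begin{equation}\label{nj}
\int\zeta_j\cos^2(n_jy_1)\ge\frac14,\qquad n_j^{1/\theta-1}\ge j\|\zeta_j\|_3 .
\end{equation}
Since $\sum_j|\chi_j|_2<\infty$, the data satisfy \eqref{data}.

Suppose that there is a Lipschitz solution with $u\in L^\infty(0,T;H^3)$. Then $\nabla u$ is continuous, and $X(t,y)-y$ and $U(t)$ are bounded in $H^3$. Hence the matrices
$$G=\int_0^tJ^{1-\delta}(\bS(u)\circ X)F^{-\top}ds,\qquad P=A\int_0^tJ^{1-\gamma}F^{-\top}ds$$
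belong to $H^2(B_1)$. At $y=0$ we have $G_{21}=\alpha t+o(t)$. Fix a small $t>0$, so that $G_{21}\ge c>0$ near the origin.

On $B(z_j,\ell_j)$, $\rho_0$ is positive and depends only on $y_1$. There \eqref{Lag} gives
\begin{equation}\label{comp}
\begin{split}
\big(U(t)-u_0\big)_2={}&\epsilon\rho_0^{\delta-1}(\dv G)_2-\rho_0^{\gamma-1}(\dv P)_2\\
&+\big(\epsilon\delta\rho_0^{\delta-1}G_{21}-\gamma\rho_0^{\gamma-1}P_{21}\big)\partial_1\log\rho_0 .
\end{split}
\end{equation}
With $n=n_j$, we have on this ball
\begin{gather*}
\rho_0^{\delta-1}=n^{-2}\big(1+O(n^{-1})\big),\qquad \rho_0^{\gamma-1}=n^{-2/\theta}\big(1+O(n^{-1})\big),\\
\partial_1\log\rho_0=k^{-1}n^{1/\theta-2}\big(1+O(n^{-1})\big)\cos(ny_1).
\end{gather*}
Multiply \eqref{comp} by $\zeta_j\cos(ny_1)$ and integrate. For large $j$, the last term gives at least $cn^{1/\theta-4}$. For the other terms we use the bound
$$\Big|\int f\zeta_j\cos(ny_1)\Big|\le Cn^{-i}\|f\|_{H^i(B_1)}\|\zeta_j\|_i ,$$
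which follows by integration by parts. We take $i=3$ for $U(t)-u_0$, and $i=1$ for $\dv G$ and $\dv P$. The $O(n^{-1})$ corrections of their coefficients are estimated directly. All these terms are at most $Cn^{-3}\|\zeta_j\|_3$. Thus $n_j^{1/\theta-1}\le C\|\zeta_j\|_3$, which contradicts \eqref{nj}. This proves (ii).

\subsection{Optimality of the rates}

Take $0\ne V\in C_c^\infty(\{1<|x|<2\};\R^3)$ with $\dv V=0$, and put $\Omega=\curl V$. Let $b_j=2^{-j}$. Choose $n_j\geq1$ with $n_{j+1}\ge2n_j$ so large that $\epsilon_j=n_j^{-2}$ satisfies
\begin{equation}\label{ej}
\varpi(\epsilon_j)+\epsilon_j^{\frac14}\le b_j^4/j .
\end{equation}
The data are
$$\rho_0=\Theta(x/4),\qquad u_0=\sum_jb_jn_j^{-\frac32}V(n_jx)\in H^3 .$$

We test the equation with a field transported by the Euler flow $\bar X$. Let $\Phi=\bar X^{-1}$ and $G=(\nabla\bar X/\det\nabla\bar X)\circ\Phi$. Then $\|\nabla G\|_1+\|\nabla^2\Phi\|_1\le C$ and $|G-\mathbb I_3|+|\nabla\Phi-\mathbb I_3|\le Ct$. For $n=n_j$, put $\zeta=n^3G\,V(n\Phi)$. The classical transport formulas give
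$$\dv\zeta=0,\qquad \zeta_t=\curl(\bar u\times\zeta),\qquad \curl\bar u=G\,(\curl u_0)\circ\Phi .$$
The support of $\zeta$ lies in $B(\bar X(t,0),C/n)$, and
$$|\zeta|_1\le C,\qquad |\zeta|_{6/5}\le Cn^{\frac12},\qquad |\nabla^2\zeta|_1\le Cn^2 .$$
The difference $v=u^\epsilon-\bar u$ solves, for some function $\pi$,
$$v_t+(\curl v)\times\bar u+(\curl u^\epsilon)\times v+\nabla\pi=\epsilon\cV(a^\epsilon,u^\epsilon).$$
When we test with $\zeta$, the second term cancels against $\int v\cdot\zeta_t$. Hence, for $t_0\le T$,
\begin{equation}\label{kel}
\epsilon\Big|\int_0^{t_0}\!\!\int\cV(a^\epsilon,u^\epsilon)\cdot\zeta\,dt\Big|\le C\sup_{t\le T}\int|v||\zeta| .
\end{equation}

Let $j$ be large and $\epsilon$ small. By \eqref{rate1}, $a^\epsilon\approx1$ and $|\nabla a^\epsilon|\le C$ on $B(\bar X(t,0),C/n)$. Since $|\nabla u^\epsilon|_\infty+|\nabla^2u^\epsilon|_6\le C$,
\begin{align*}
\int\cV(a^\epsilon,u^\epsilon)\cdot\zeta&=a^\epsilon\big(t,\bar X(t,0)\big)\int\cL u^\epsilon\cdot\zeta+O(1),\\
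\int\cL u^\epsilon\cdot\zeta&=-\alpha\int\curl\bar u\cdot\curl\zeta+O(n^2|v|_\infty).
\end{align*}
The summands of $u_0$ have disjoint supports. So, on the support of $\zeta$,
$$\curl\bar u=b_jn^{-\frac12}\big(\Omega(n\Phi)+O(t)\big),\qquad \curl\zeta=n^4\big(\Omega(n\Phi)+O(t)\big)+O(n^3|\nabla G|).$$
It follows that $\int\curl\bar u\cdot\curl\zeta=b_jn^{1/2}\big(|\Omega|_2^2+O(t)\big)+O(1)$. Fix a small $t_0>0$, independent of $j$ and $\epsilon$. Then \eqref{kel} gives
\begin{equation}\label{low}
\epsilon\Big(cb_jn_j^{\frac12}-C-Cn_j^2\sup_{t\le T}|v|_\infty\Big)\le C\sup_{t\le T}\int|v||\zeta| .
\end{equation}

By \eqref{ej}, $b_jn_j^{1/2}\ge j$. Fixing one large $j$ and letting $\epsilon\to0$ in \eqref{low} gives $\sup_t|v|_2\ge c\epsilon$. Taking instead $\epsilon=\epsilon_j$ gives
$$\sup_{t\le T}|v|_\infty\ge cb_j\epsilon^{\frac34}\qquad\text{for large }j .$$
Finally, we combine $\|v\|_1\le C\epsilon$ and $\|v\|_3\le C$ with the interpolation inequalities
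\begin{gather*}
|v|_\infty\le C|v|_6^{\frac23}|\nabla v|_\infty^{\frac13},\qquad
|v|_\infty\le C\|v\|_1^{1-\frac1{2(s-1)}}\|v\|_s^{\frac1{2(s-1)}}\quad\big(\tfrac32<s\le3\big),\\
\|v\|_2\le C\|v\|_s^{\frac1{3-s}}\|v\|_3^{1-\frac1{3-s}}\quad\big(1<s\le\tfrac32\big).
\end{gather*}
For $\epsilon=\epsilon_j$ they give $\sup_t|\nabla v|_\infty\ge cb_j^3\epsilon^{1/4}$ and $\sup_t\|v\|_s\ge c_sb_j^4\epsilon^{(3-s)/2}$, $1<s\le3$. In view of \eqref{ej}, this proves (iii). \qed

\end{document}
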